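\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Meet}{\textsc{Meet}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Distributed Linear Programming with Any Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed linear programming, several players hold constraints from a
public list of $n$ halfspaces in $\R^d$, and have to find a point that
satisfies all of them. Braverman, Kol, Moran and Saxena showed that two
players can do so with about $d^2\log n$ bits of communication. With many
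players, the known techniques lose a further factor of
$\min\{d,\log n\}$. We give a randomized protocol that uses
$O(d^2\log^3 d\,\log n)$ bits for any number of players, in the blackboard
model in which players are charged only for what they write.

The protocol comes from a general result on convex sets. Given $N$ public
candidate points, the players can find a point common to their sets, or
rule out every candidate, with $O(d\log^3 d\,\log N)$ bits. This is optimal
up to a factor polylogarithmic in $d$, and improves on the centerpoint
method by a factor of nearly $d$. A deterministic variant saves a factor of
nearly $\sqrt d$.
\end{abstract}

\section{Introduction}

\subsection{The communication complexity of linear programming}

The constraints of a large optimization problem are often stored on many
machines, and the cost of solving it is then governed by how much the
machines have to tell each other. The basic case is that of linear
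constraints. We study it in a form that makes no assumption on the size of
the coefficients or on the volume of the feasible region.
\begin{quote}
LP: A list of $n$ closed halfspaces in $\R^d$ and a linear objective are
public. Each of $k$ players receives a subset of the list. Find an optimal
point in the intersection of all the halfspaces received, or report that
this intersection is empty.
\end{quote}
We assume throughout that $d,n\ge2$ and that the objective is bounded below
on the intersection. The zero objective gives the feasibility problem.

The players communicate on a blackboard. In each round, one of the players
who wish to write is allowed to do so, and the cost is the number of bits
written. Remaining silent is free, but every round costs at least one bit.
The details are in Section~\ref{sec:prelim}.

For two players, feasibility is equivalent to deciding whether two convex
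hulls meet, a problem that goes back to Lov\'asz and Saks~\cite{LS}.
Protocols with $\tilde O(d^3\log^2 n)$ bits were given by Daum\'e et
al.~\cite{DPSV} and Kane et al.~\cite{KLMY}. Here and below, $\tilde O$
hides powers of $\log d$. The best two-player bound is due to Braverman,
Kol, Moran and Saxena:

\begin{theorem}\cite{BKMS}\label{thm:bkms}
Two players can decide feasibility with $\tilde O(d^2\log n)$ bits.
\end{theorem}

The reason behind this bound is as follows. There is a public set of
$n^{O(d)}$ \emph{candidate} points such that every feasible instance is
satisfied by some candidate. If the feasible regions of the two players are
disjoint, then a hyperplane separates them, so one of the players knows a
halfspace that rules out half of the remaining candidates. Braverman et
al.\ show that this halfspace can be described well enough with
$O(d\log d)$ bits. After $O(d\log n)$ such steps no candidate is left.

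What happens with more players? It may now take $d+1$ halfspaces to witness
that the regions have no common point, and then each of them may rule out
only a $1/(d+1)$ fraction of the candidates. This much can always be
achieved, by proposing a centerpoint of the remaining
candidates~\cite{Rado,BO}. The resulting protocol makes $O(d^2\log n)$
cuts. A cut can be named by its index in the list, or described
approximately as in~\cite{BKMS}, for a total of
\begin{equation}\label{eq:old}
O\big(d^2\log n\cdot\min\{\log n,\ d\log d\}\big)
\end{equation}
bits. We know of no better bound that is independent of $k$. The question
is whether the last factor is a real cost of having many players.

\subsection{Our results}

We show that the last factor in~\eqref{eq:old} can be replaced by a power of
$\log d$.

\begin{theorem}\label{thm:lp}
For any number of players, LP has a bounded-error randomized protocol with
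$O(d^2\log^3 d\,\log n)$ bits of communication.
\end{theorem}

In fact we solve a more general problem. A set $P$ of $N$ candidates in
$\R^d$ is public, and every player holds an arbitrary convex set. The
players have to find a point that lies in all their sets, or else conclude
that no candidate does. We give a protocol with $O(d\log^3d\,\log N)$ bits,
where the centerpoint method gives $\tilde O(d^2\log N)$. Already two
players need $\Omega(d\log(N/d))$ bits~\cite{BKMS}. So for $N\ge2d$ this
determines the randomized complexity of the general problem, for every
$k\geq 2$, up to a factor polylogarithmic in $d$.

Like the centerpoint method, our protocol proposes a point, lets some player
cut it off, and repeats. The difference is that \emph{a cut that makes
little progress has a short description}. Two examples show why this is
plausible. If the candidates are spread evenly over a ball, then a cut
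through the center takes about $d$ bits to describe, and it rules out half
of them. If they form $d+1$ tight clusters at the vertices of a simplex,
then a cut may rule out just one cluster, but that cluster can be named with
about $\log d$ bits. In both cases a fraction $m$ of the candidates is ruled
out with $\tilde O(dm)$ bits.

We obtain this rate for every distribution of candidates. A projective map
places a sufficiently large part of them on a unit sphere, in such a way
that every direction has substantial second moment. We propose their
centroid. A cut is now a linear function whose mean over these candidates is
at most zero, and we scale it to have mean absolute value one. For some
level $t$, about a $1/t$ fraction of them then have value at most $-t$. To
recognize these candidates, it suffices to know the function within $t/2$.
We show that $\tilde O(d/t)$ bits achieve this accuracy at any fixed point
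with high probability.

Such a description will occasionally reject a feasible candidate. We
therefore halve the weight of a rejected candidate instead of deleting it,
and check that the mistakes accumulate more slowly than the progress.
Descriptions that make no mistakes are longer. They lead to a deterministic
protocol for LP with $O(d^{5/2}\log^2d\,\log n)$ bits.

\paragraph{Related work.}
The closest earlier work is~\cite{BKMS}, from which we take the reduction
to a finite set of candidates. Vempala, Wang and Woodruff~\cite{VWW} and
Ghadiri et al.~\cite{GLPSWY} study distributed linear programs whose
coefficients have bounded bit length. Basu et al.~\cite{BJKM} study how many
bits of a separating hyperplane an optimization algorithm needs to read.

The ingredients of our protocol are known. The projective map is the radial
isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}, in
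the form with a dense subspace that is used in~\cite{HKLM,DKT}. The bound
$\tilde O(d/t)$ is a pointwise, randomized analogue of the covering
estimates for subspaces of $L_1$ of Bourgain, Lindenstrauss and
Milman~\cite{BLM}. Like those estimates, it passes through an intermediate
Euclidean approximation. We carry out the two steps with Maurey's sampling
argument~\cite{Pisier} and the sketch of Alon, Matias and
Szegedy~\cite{AMS}. The use of weights to tolerate mistakes follows
Littlestone and Warmuth~\cite{LW}. Our contribution is to show that, at the
centroid in this position, the length of a description and the progress of
the cut balance at every level.

\paragraph{Remark.}
There are two limits to what we prove. First, the matching lower bound is
for the general problem with $N$ candidates. For LP we bring the many-player
upper bound down to the two-player one, and we prove no new lower bound.
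Second, the model matters. If the players must be polled in turn and pay one
bit to say that they have nothing to write, then each round costs up to $k$
more bits. We claim no improvement in that model.

\subsection{Applications to learning}

Suppose that $U\subseteq\R^d$ is a public set of $n$ points, and that each
player holds some points of $U$ with labels $\pm1$. The players want a
halfspace that agrees with all the labels, or to learn that none exists.
This is distributed \emph{proper} learning of halfspaces. A consistent
halfspace exists exactly when some $(w,\theta)\in\R^{d+1}$ satisfies
\[
b\,(\ip wx-\theta)\ge1\qquad\text{for every labeled point }(x,b).
\]
These constraints come from a public list of length $2n$. Hence
Theorem~\ref{thm:lp} solves the learning problem with $\tilde O(d^2\log n)$
bits, for any number of players and with no margin assumption. The same
protocol decides whether the convex hull of all the positive points meets
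that of all the negative points.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the problems, reduces them to a game about
cuts, and gives the geometric fact that we need. The randomized protocol is
in Section~\ref{sec:main}, and the deterministic one is in
Section~\ref{sec:det}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\|x\|$ for the Euclidean norm, and set $D:=d+1$ and
$L:=\log_2(16D)$. For $p\in\R^d$ let $\hat p:=(p,1)\in\R^D$. For an affine
function $\ell$ on $\R^d$, let $\hat\ell$ be the linear function on $\R^D$
with $\hat\ell(\hat p)=\ell(p)$. All constants hidden by $O(\cdot)$ are
absolute.

In each round of a protocol, every player decides from its input and the
contents of the board whether it wishes to write. One bit on the board
records whether anybody does. If several do, an adversary who sees the
inputs and the board picks one. That player then writes a message, possibly
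using fresh private coins. Our protocols make no use of the identity of the
writer. The cost of a protocol is the largest number of bits that it ever
writes. As usual, local computation is free, and the output has to be
determined by the board.

\subsection{Problem definition}

Fix a set $P\subseteq\R^d$ of $N$ points. In the problem $\Meet_P$, player
$i$ receives a convex set $K_i\subseteq\R^d$. Any point of $\bigcap_iK_i$ is
a correct output. The output ``none'' is correct if
$P\cap\bigcap_iK_i=\emptyset$.

It is convenient to set the players aside and to consider the following
game. In each round, the board determines a \emph{query} $z\in\R^d$. An
adversary either abandons the game or chooses a \emph{cut}, which is an
affine function $\ell$ with $\ell(z)\le0$. An encoder, who knows $\ell$ and
the board and has fresh random coins, then writes a nonempty message. The
board also determines when the run is \emph{complete}. A point $p\in P$
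\emph{survives} if $\ell(p)>0$ for every cut chosen so far.

A \emph{cutting scheme} for $P$ consists of the rules for the queries, the
encoder, and completion. Its cost is the largest number of bits that it
writes. It has error $\delta$ if, for every adversary, the probability that
the run is completed while some point of $P$ survives is at most $\delta$.

\begin{proposition}\label{prop:reduce}
If $P$ has a cutting scheme with cost $B$ and error $\delta$, then
$\Meet_P$ has a protocol with cost $2B+1$ and error $\delta$. For every list
of $n$ halfspaces there is a set $P$ with $N\le(2n+1)^d$ such that the same
holds for LP. A deterministic scheme gives deterministic protocols.
\end{proposition}

\begin{proof}
We start with $\Meet_P$. Given the query $z$, player $i$ wishes to write if
$z\notin K_i$. If nobody wishes to write, the players output $z$. Otherwise,
let $i$ be the writer. The polytope $\conv(K_i\cap P)$ is contained in $K_i$
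and so does not contain $z$. Hence there is an affine $\ell$ with
$\ell(z)\le0$ that is positive on $K_i\cap P$. Player $i$ runs the encoder
on this cut. If the run is completed, the output is ``none''. Every point of
$P\cap\bigcap_iK_i$ survives, so this output is wrong with probability at
most $\delta$.

For LP, classify the points of $\R^d$ by whether they lie on, above or below
each of the $n$ boundary hyperplanes. The classes are the faces of a
hyperplane arrangement, and there are at most
$\sum_{j\le d}2^j\binom nj\le(2n+1)^d$ of them. Let $P$ contain one point of
each face. Suppose that the instance is feasible, and consider the face of
an optimal point. This face is feasible and relatively open. The objective
$c$ attains its minimum on it, and is therefore constant on it. So $P$
contains an optimal point $p^*$.

A player now wishes to write if $z$ violates one of its constraints
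$\ip ax\ge b$, and uses the cut $\ell(x)=\ip a{x-z}$. If nobody wishes to
write, then $z$ is feasible. The players record it, and the first player
encodes the cut $\ell(x)=c(z)-c(x)$. When the run is complete, they output
the best recorded point, or ``infeasible'' if there is none. On an
infeasible instance this is always correct. On a feasible instance it is
wrong only if every recorded $z$ has $c(z)>c(p^*)$, and in that case $p^*$
survives.
\end{proof}

\subsection{Isotropic position}

We will need to place a weighted set of vectors on a sphere so that it has
some spread in every direction. This is impossible if too much of the weight
lies in a proper subspace, but then we can work inside that subspace. The
following statement is known~\cite{Barthe,Forster,HKLM,DKT}. We include a
short proof for arbitrary weights.

\begin{fact}[Radial isotropic position]\label{fact:forster}
Let $\mu$ be a finitely supported probability distribution on
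$\R^D\setminus\{0\}$. There are a subspace $V$ of dimension $r\ge1$ with
$\mu(V)\ge r/D$, and an invertible linear map $A:V\to\R^r$, with the
following property. If $x$ is drawn from $\mu$ conditioned on $V$, and
$q=Ax/\|Ax\|$, then
\begin{equation}\label{eq:iso}
\E\ip eq^2\ge\frac1{2r}\qquad\text{for every unit vector }e\in\R^r.
\end{equation}
\end{fact}

\begin{proof}
Among the subspaces spanned by nonempty subsets of the support, let $V$
maximize $\mu(V)/\dim V$. This ratio is at least $1/D$. Identify $V$ with
$\R^r$, and let $\nu$ be $\mu$ conditioned on $V$. By the choice of $V$,
every subset $S$ of the support of $\nu$ satisfies
$r\,\nu(S)\le\mathrm{rank}(S)$, with equality for the whole support. By
Edmonds' description of the matroid base polytope~\cite{Edmonds}, the vector
$r\nu$ is therefore a convex combination $\sum_B\lambda_B\mathbf 1_B$ of
indicator vectors of bases.

For invertible $A$, define
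\[
G(A):=\E_{x\sim\nu}\ln\|Ax\|-\frac1r\ln|\det A|.
\]
Hadamard's inequality gives
$\prod_{x\in B}\|Ax\|\ge|\det A|\,|\det B|$ for each basis $B$. Thus
$G(A)\ge\frac1r\sum_B\lambda_B\ln|\det B|$, and $G$ is bounded below. Choose
$A$ with $G(A)<\inf G+1/(32r)$. Suppose that~\eqref{eq:iso} fails for some
$e$. Let $T$ stretch $e$ by a factor $\sqrt{5/4}$ and fix its orthogonal
complement. Then
\[
G(TA)-G(A)=\frac12\E\ln\Big(1+\frac{\ip eq^2}4\Big)-\frac{\ln(5/4)}{2r}
\le\frac1{16r}-\frac{\ln(5/4)}{2r}<-\frac1{32r},
\]
which contradicts the choice of $A$.
\end{proof}

\paragraph{Why the first moment?}
Inequality~\eqref{eq:iso} concerns squares, so it might seem natural to
scale a cut by its second moment. But nearly all of that moment may come
from the side of the cut that is kept, and then it says little about the
side that is ruled out. First moments behave better. A function whose mean
is at most zero has at least half of its first absolute moment on the
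negative side. This is why we scale cuts by $\E|\ip uq|$. We use
\eqref{eq:iso} only to show that the vectors $u$ with $\E|\ip uq|=1$ are
easy to describe.

\section{Main result}\label{sec:main}

The main theorem is stated in terms of cutting schemes.

\begin{theorem}\label{thm:main}
For every set $P$ of $N$ points in $\R^d$ and every $0<\delta\le1/2$, there
is a cutting scheme with error $\delta$ and cost $O(DL^3\log(N/\delta))$. It
uses $O(DL\log(N/\delta))$ rounds.
\end{theorem}

Proposition~\ref{prop:reduce} turns this into the following statement, which
contains Theorem~\ref{thm:lp}.

\begin{corollary}\label{cor:main}
For any number of players and with error $\delta$, the problem $\Meet_P$ can
be solved with $O(d\log^3d\,\log(N/\delta))$ bits, and LP with
$O(d\log^3d\,(d\log n+\log(1/\delta)))$ bits.
\end{corollary}

The first bound is nearly tight. Braverman et al.~\cite{BKMS} consider two
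players who hold sets $X,Y\subseteq P$, with the promise that either
$X\cap Y\ne\emptyset$ or $\conv(X)\cap\conv(Y)=\emptyset$. For $d\ge3$ and
$N\ge2d$, they construct a set $P$ on which deciding between the two cases
takes $\Omega(d\log(N/d))$ bits of randomized communication. A protocol for
$\Meet_P$, run on the two convex hulls, makes this decision. For two
players, our model can be simulated in the usual one with two extra bits per
round, so the lower bound applies to it.

\subsection{Proof outline}

We now describe the scheme. Apart from the treatment of a single cut, it
has two parts.

\paragraph{Weights.}
Every message \emph{flags} a set of candidates. A candidate that has been
flagged $j$ times has weight $2^{-j}$. We write $\mu_s$ for the probability
distribution on $P$ that is proportional to the weights after $s$ rounds.
Thus $\mu_0$ is uniform, and $\mu_s$ is determined by the board.

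\paragraph{Credit.}
Every message also carries a \emph{credit} $m$, which is a lower bound on
the expected mass that it flags. The run is complete when the total credit
is large enough.

The following lemma says that the length of a message can be made
proportional to its credit.

\begin{lemma}[Encoding one cut]\label{lem:cut}
For every probability distribution $\mu$ on $P$, there are a query $z$ and a
randomized encoder with the following property. Every affine $\ell$ with
$\ell(z)\le0$ has a credit $m\in[1/(16DL),1]$, which does not depend on the
coins. The message determines $m$ and a set $S\subseteq P$, and
\begin{enumerate}
\item the message has $O(DL^3m)$ bits;
\item $\E\mu(S)\ge m$;
\item $\Pr(p\in S)\le m/4$ for every $p\in P$ with $\ell(p)>0$.
\end{enumerate}
\end{lemma}

The lemma is proved in Section~\ref{sec:cut}. We first derive the theorem
from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
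In round $s$, apply Lemma~\ref{lem:cut} to $\mu_{s-1}$. Let $m_s$ be the
credit, and flag the set $S_s$ given by the message. The run is complete as
soon as
\[
m_1+\dots+m_s\ge M:=4\ln(N^2/\delta).
\]
The total credit never exceeds $M+1$. Item~1 therefore gives the bound on
the cost, and $m_s\ge1/(16DL)$ gives the bound on the number of rounds.

To bound the error, fix $p\in P$ and define
\[
\Psi_s:=\frac{e^{(m_1+\dots+m_s)/4}}{\mu_s(p)}
\]
if $p$ survives the first $s$ cuts, and $\Psi_s:=0$ otherwise. Once the run
is completed or abandoned, we keep $\Psi_s$ constant. Halving the weights in
$S_s$ gives
\[
\frac{\mu_{s-1}(p)}{\mu_s(p)}
=\Big(1-\frac{\mu_{s-1}(S_s)}2\Big)\big(1+\mathbf 1[p\in S_s]\big)
\le1-\frac{\mu_{s-1}(S_s)}2+\mathbf 1[p\in S_s].
\]
Condition on the first $s-1$ rounds and on the cut chosen in round $s$. This
fixes $m_s$. If $p$ survives this cut, then items~2 and~3 bound the
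expectation of the right-hand side by $1-m_s/4\le e^{-m_s/4}$. If it does
not, then $\Psi_s=0$. So $(\Psi_s)$ is a nonnegative supermartingale with
$\Psi_0=N$.

If the run is completed and $p$ survives, then the final value of $\Psi$ is
at least $e^{M/4}=N^2/\delta$. By Markov's inequality, this has probability
at most $\delta/N$. A union bound over $p$ finishes the proof.
\end{proof}

\subsection{The main encoding step}\label{sec:cut}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Apply Fact~\ref{fact:forster} to the distribution of $\hat p$ for
$p\sim\mu$, to obtain $V$, $r$ and $A$. These objects, and all others that
depend only on $\mu$, are chosen by a fixed rule and need not be
communicated. Let $P_V:=\{p\in P:\hat p\in V\}$, so that $\mu(P_V)\ge r/D$.
Let $\nu$ be $\mu$ conditioned on $P_V$. For $p\in P_V$ put
$q_p:=A\hat p/\|A\hat p\|$, and write $q$ for $q_p$ with $p\sim\nu$.

The query is the point $z$ defined by
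\[
\E_{p\sim\nu}\frac{\hat p}{\|A\hat p\|}=\lambda\hat z,
\qquad\text{where }\ \lambda:=\E_{p\sim\nu}\frac1{\|A\hat p\|}>0.
\]

Let $\ell(z)\le0$. The first bit of the message says whether $\hat\ell$
vanishes on $V$. If it does, we send nothing else, and take $S:=P_V$ and
$m:=1/D$. All three items then hold, because no point with $\ell(p)>0$ lies
in $P_V$.

Otherwise, define the nonzero vector $u\in\R^r$ by $\ip u{Ax}=\hat\ell(x)$
for $x\in V$. For $p\in P_V$, the number $\ip u{q_p}=\ell(p)/\|A\hat p\|$
has the same sign as $\ell(p)$. Also $\E\ip uq=\lambda\ell(z)\le0$.
By~\eqref{eq:iso} we have $\E|\ip uq|>0$, so after multiplying $\ell$ by a
positive number we may assume that
\begin{equation}\label{eq:norm}
\E|\ip uq|=1\qquad\text{and}\qquad\E\ip uq\le0.
\end{equation}
Since $q$ is a unit vector,
$\|u\|^2/(2r)\le\E\ip uq^2\le\|u\|\,\E|\ip uq|$. Hence
\begin{equation}\label{eq:size}
\|u\|\le2r.
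\end{equation}

We use three claims. The first finds a level at which the cut makes
progress. The second replaces $u$ by a nearby vector with a short
description. The third deals with the difference between the two.

\begin{claim}\label{claim:level}
There is a power of two $t\in[1/4,2r]$ such that
$\displaystyle\Pr(\ip uq\le-t)\ge\frac1{4tL}$.
\end{claim}

\begin{proof}
Let $Y:=\max\{0,-\ip uq\}$. By~\eqref{eq:norm} and~\eqref{eq:size}, we have
$\E Y\ge1/2$ and $Y\le2r$. Summing over the powers of two in $[1/4,2r]$,
\[
Y\le\frac14+\sum_t t\,\mathbf 1[Y\ge t].
\]
Indeed, this is clear if $Y<1/4$, and if $2^j\le Y<2^{j+1}$ with $j\ge-2$,
then the right-hand side equals $2^{j+1}$. Taking expectations gives
$\sum_tt\Pr(Y\ge t)\ge1/4$. The sum has at most $\log_2(16r)\le L$ terms.
\end{proof}

\begin{claim}\label{claim:maurey}
For every integer $\kappa\ge1$, the encoder can specify with $O(\kappa L)$
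bits a vector $v$ such that $\|u-v\|^2\le64r^2/\kappa$.
\end{claim}

\begin{proof}
We first find a short list of vectors, depending only on $\mu$, that
represents the distribution of $q$. Draw $h$ independent copies
$q_1,\dots,q_h$ of $q$, where
$h:=\lceil32r^2(r\ln(65r)+2)\rceil$. Fix a $1/(32r)$-net of the unit sphere
of $\R^r$ with at most $(65r)^r$ points. For each $e$ in the net, the
variables $|\ip eq|$ and $\ip eq^2$ lie in $[0,1]$. By Hoeffding's
inequality, the probability that one of their empirical means differs from
its expectation by more than $1/(8r)$ is at most
\[
4\,(65r)^r\,e^{-h/(32r^2)}<1.
\]
Fix a list for which this does not happen. Both variables are $2$-Lipschitz
functions of $e$ on the sphere. So for every unit vector $e$, both empirical
means are within $1/(8r)+4/(32r)=1/(4r)$ of their expectations.

Let $\Sigma:=\frac1h\sum_iq_iq_i^{\mathsf T}$. By~\eqref{eq:iso}, all
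eigenvalues of $\Sigma$ are at least $1/(4r)$. The vectors
$a_i:=2\Sigma^{-1}q_i$ therefore have norm at most $8r$. Now
\[
u=\Sigma^{-1}\Sigma u=\sum_{i=1}^h\frac{\ip u{q_i}}{2h}\,a_i,
\qquad\text{and}\qquad
\sum_{i=1}^h\frac{|\ip u{q_i}|}{2h}\le\frac12\Big(1+\frac{\|u\|}{4r}\Big)\le1,
\]
by~\eqref{eq:norm} and~\eqref{eq:size}. So $u$ is the mean of a distribution
on the $2h$ vectors $\pm a_i$. The average of $\kappa$ independent samples
from this distribution has expected squared distance at most $64r^2/\kappa$
from $u$. Some such average $v$ attains this bound, and it is specified by
$\kappa\lceil\log_2(2h)\rceil=O(\kappa L)$ bits.
\end{proof}

\begin{claim}\label{claim:sketch}
Let $t\in[1/4,2r]$. There is a random message of $O(L^2r/t)$ bits that
determines an estimate $f(x)$ for every unit vector $x\in\R^r$, such that
for each fixed $x$,
\[
\Pr\big(|f(x)-\ip ux|\ge t/2\big)\le\frac1{64DL}.
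\]
\end{claim}

\begin{proof}
The encoder first sends the vector $v$ from Claim~\ref{claim:maurey} with
$\kappa=\lceil r/t\rceil$. The difference $w:=u-v$ then satisfies
$\|w\|^2\le64rt$.

Let $g\in\{\pm1\}^r$ have uniform, $4$-wise independent coordinates. Such a
vector can be generated from a seed of $O(L)$ bits (see~\cite{AMS}). For a
unit vector $x$, the variable $Z:=\ip wg\ip gx$ has mean $\ip wx$, and
\[
\E Z^2=\|w\|^2+2\ip wx^2-2\sum_jw_j^2x_j^2\le3\|w\|^2\le192\,rt.
\]
By Chebyshev's inequality, the average of $\lceil2^{14}r/t\rceil$
independent copies of $Z$ is within $t/4$ of $\ip wx$ with probability at
least $3/4$. We call such a group of copies a block.

For each copy, the encoder sends the seed of $g$, together with $\ip wg$
rounded to the nearest multiple of $1/(16r)$. Since
$|\ip wg|\le\sqrt r\,\|w\|=O(r^{3/2})$, this takes $O(L)$ bits. Since
$|\ip gx|\le\sqrt r$, the rounding changes $Z$ by at most $1/32<t/4$. Adding
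$\ip vx$ to the average of a block thus gives an estimate of $\ip ux$ whose
error is less than $t/2$ with probability at least $3/4$.

The encoder sends $J$ independent blocks, where $J$ is the least odd integer
that is at least $8\ln(64DL)$. We let $f(x)$ be the median of their
estimates. By Hoeffding's inequality, the median has error at least $t/2$
with probability at most $e^{-J/8}\le1/(64DL)$. As $J=O(L)$ and
$r/t\ge1/2$, the whole message has $O(L^2r/t)$ bits.
\end{proof}

We can now finish the proof of the lemma. The encoder sends the least level
$t$ that satisfies Claim~\ref{claim:level}, followed by the message from
Claim~\ref{claim:sketch}. Set
\[
S:=\{p\in P_V: f(q_p)\le-t/2\}
\qquad\text{and}\qquad
m:=\frac r{8DtL}.
\]
Since $1/4\le t\le2r$, we have $1/(16DL)\le m\le1$. The length of the
message is $O(L^2r/t)=O(DL^3m)$, which is item~1.

A point $p\in P_V$ with $\ip u{q_p}\le-t$ belongs to $S$ unless its estimate
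has error at least $t/2$. It therefore belongs to $S$ with probability at
least $1/2$. By Claim~\ref{claim:level},
\[
\E\mu(S)\ge\frac rD\cdot\frac1{4tL}\cdot\frac12=m,
\]
which is item~2. Finally, let $\ell(p)>0$. If $p\notin P_V$, then $p$ is
never in $S$. If $p\in P_V$, then $\ip u{q_p}>0$, so $p$ belongs to $S$ only
if its estimate has error at least $t/2$. This has probability at most
$1/(64DL)\le m/4$, which is item~3.
\end{proof}

\section{A simple deterministic protocol}\label{sec:det}

In this section we remove the randomness, at the price of a factor of about
$\sqrt d$.

\begin{theorem}\label{thm:det}
Every set $P$ of $N\geq 2$ points in $\R^d$ has a deterministic cutting
scheme with error $0$ and cost $O(D^{3/2}L^2\log N)$. Hence, for any number
of players, LP has a deterministic protocol with
$O(d^{5/2}\log^2d\,\log n)$ bits.
\end{theorem}

The proof needs neither weights nor Claim~\ref{claim:sketch}. We approximate
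$u$ in Euclidean norm, which controls all the inner products at once. The
loss comes from the levels $t$ near $\sqrt r$, and we do not know whether it
can be avoided. The following lemma takes the place of
Lemma~\ref{lem:cut}.

\begin{lemma}[Encoding one cut without mistakes]\label{lem:det}
For every probability distribution $\mu$ on $P$, there are a query $z$ and a
deterministic encoder with the following property. For every affine $\ell$
with $\ell(z)\le0$, the message determines a number $m\in(0,1]$ and a set
$S\subseteq\{p\in P:\ell(p)\le0\}$ with $\mu(S)\ge m$. The message has
$O(D^{3/2}L^2m)$ bits.
\end{lemma}

\begin{proof}
Use the same query as in Lemma~\ref{lem:cut}, and treat the case in which
$\hat\ell$ vanishes on $V$ in the same way. In the other case, define $u$ as
there, and send a level $t$ that satisfies Claim~\ref{claim:level}.

The encoder then sends a vector $v$ with $\|u-v\|\le t/4$. If $t\ge\sqrt r$,
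it applies Claim~\ref{claim:maurey} with $\kappa=\lceil1024r^2/t^2\rceil$,
which takes $O(Lr^2/t^2)$ bits. If $t<\sqrt r$, it rounds each coordinate of
$u$ to the nearest multiple of $t/(2\sqrt r)$, which takes $O(Lr)$ bits
by~\eqref{eq:size}. In both cases the length is $O(Lr^{3/2}/t)$.

Let $S:=\{p\in P_V:\ip v{q_p}\le-t/2\}$. Every point of $S$ has
$\ip u{q_p}\le-t/4$, and hence $\ell(p)<0$. Conversely, $S$ contains every
$p\in P_V$ with $\ip u{q_p}\le-t$. So $\mu(S)\ge m:=r/(4DtL)$. The length of
the message is $O(L^2D\sqrt r\,m)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
In each round, apply Lemma~\ref{lem:det} to the uniform distribution on the
candidates that have not been deleted, and delete those in $S$. The run is
complete when no candidate is left. A surviving point is never deleted, so
the error is $0$.

A round with credit $m$ multiplies the number of remaining candidates by at
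most $1-m\le e^{-m}$. At least one candidate remains before the last round,
so the total credit is at most $\ln N+1$. This gives the bound on the cost.
The statement about LP follows from Proposition~\ref{prop:reduce}.
\end{proof}

\end{document}
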